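\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\mc{\mathcal}
\def\om{\omega}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\ind{\operatorname{ind}}
\def\disc{\mathrm{disc}}
\def\st{\mathrm{st}}

\title[Homotopy spheres and unavoidable discs]{Lagrangian homotopy spheres and unavoidable holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lagrangian submanifold of dimension $n\ge3$ in a closed symplectic manifold whose first Chern class vanishes on spheres. If $L$ is a homotopy sphere and $n\neq4$, we show that a choice of almost complex structure removes all holomorphic discs on $L$ below any given area. This was known for the standard sphere. Conversely, we construct embeddings with discs that cannot be removed for every orientable $L$ that is not simply connected, and for a large class of simply connected $L$. For $n\ne4$, the property therefore characterizes homotopy spheres among stably parallelizable manifolds, and among spin manifolds of dimension at most seven.
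\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a closed connected symplectic manifold of dimension $2n\ge6$ and let $L\subset X$ be a closed connected Lagrangian submanifold. We write $\mc J$ for the space of $\om$-compatible almost complex structures, with the $C^\infty$ topology. We call $X$ \textsf{spherically Calabi-Yau} if $c_1(TX)$ vanishes on $\pi_2(X)$.

For $J\in\mc J$ and $\beta\in H_2(X,L)$, the space $\overline{\mc M}^{\disc}(X,L,J,\beta)$ of stable $J$-holomorphic discs has virtual dimension $n-3+\mu(\beta)$, where $\mu$ is the Maslov index. It includes the configurations in which the disc is constant and a holomorphic sphere passes through $L$. We call $(X,L)$ \textsf{disc-free} if for every $E>0$ there is a $J\in\mc J$ such that
\begin{equation}\label{empty}
\overline{\mc M}^{\disc}(X,L,J,\beta)=\emptyset\qquad\text{whenever}\quad 0<\om(\beta)\le E.
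\end{equation}
By Gromov compactness, \eqref{empty} is an open condition on $J$.

Holomorphic discs cause the obstruction to Floer homology \cite{FOOO} and the wall crossing of open Gromov-Witten counts \cite{F}, so it is useful to know when they can be removed. For $n\ge3$ and $\mu=0$ the virtual dimension is nonnegative, and genericity of $J$ is not enough. Nevertheless, $(X,L)$ is disc-free if $c_1(TX)=0$ and $L$ is diffeomorphic to $S^n$. This was proved by Welschinger \cite[Section 4]{W} by neck stretching and by Farajzadeh Tehrani \cite[Theorem 1.1]{T} by symplectic cutting. Ekholm and Shende \cite{ES} apply neck stretching to curves of all genera when $n=3$. For recent work on the weaker, algebraic unobstructedness of spheres, see \cite{R}.

In this paper we ask which manifolds can replace $S^n$ in the result of \cite{W,T}. A \textsf{twisted sphere} is a union of two $n$-balls along a diffeomorphism of their boundaries. By the theorems of Smale, Kervaire-Milnor and Perelman, every homotopy sphere of dimension $n\neq4$ is a twisted sphere.

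\begin{theorem}\label{spheres}
Let $L\subset X$ be a Lagrangian twisted sphere of dimension $n\ge3$.
\begin{enumerate}
\item If $X$ is spherically Calabi-Yau, then $(X,L)$ is disc-free.
\item Suppose $c_1(TX)=0$ in $H^2(X;\R)$. For every $E>0$ and $m\ge0$ there is a nonempty open set $U_{E,m}\subset\mc J$ with the following property. If $J\in U_{E,m}$ and $\Si$ is a compact connected Riemann surface with $b_1(\Si)\le m$, with or without boundary, then every $J$-holomorphic map $(\Si,\partial\Si)\to(X,L)$ that meets $L$ and has area at most $E$ is constant.
\end{enumerate}
\end{theorem}

The proof stretches the neck, as in \cite{W}. The round metric is replaced by a metric on $L$ in which every closed geodesic has Morse index at least $n-1$. Our second result goes in the opposite direction.

\begin{theorem}\label{converse}
Let $L$ be a closed connected oriented manifold of dimension $n\ge3$. Suppose that one of the following holds.
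\begin{enumerate}
\item[(a)] $L$ is not simply connected.
\item[(b)] For some $2\le k\le n-2$ and some closed connected oriented manifold $P$ of dimension $k-1$, there is an embedding $P\times S^1\subset L$ with trivial normal bundle. Its class is nonzero in $H_k(L;\Z/2)$, or else $L$ is spin and its class is nonzero in $H_k(L;\Z)$.
\end{enumerate}
Then there are a closed spherically Calabi-Yau manifold $X$, a Lagrangian embedding $L\subset X$, and a number $a>0$ such that $L$ bounds a $J$-holomorphic disc of area $a$ and Maslov index zero for a dense set of $J\in\mc J$. For every $J\in\mc J$ there is a stable disc of area $a$, so $(X,L)$ is not disc-free.
\end{theorem}

In (b), one may use an embedded $S^k$ in place of $P\times S^1$; see Section~\ref{sec:cor}. The theorem applies to the Poincar\'e sphere and to $S^3\times S^3$. Both have $H^2(L;\Q)=0$, which makes them unobstructed in the sense of \cite{FOOO} when the Maslov class vanishes. So being disc-free is much more restrictive than being unobstructed. The two theorems combine as follows.

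\begin{corollary}\label{classification}
Let $L$ be a closed connected manifold of dimension $n\ge3$, $n\ne4$. Assume that $L$ is stably parallelizable, or that $L$ is spin and $n\le7$. Then $(X,L)$ is disc-free for every Lagrangian embedding of $L$ in a closed spherically Calabi-Yau manifold $X$ if and only if $L$ is a homotopy sphere.
\end{corollary}

In particular, $S^3$ is the only closed orientable three-manifold with this property.

Three questions are not settled here. First, we expect the equivalence in Corollary~\ref{classification} to hold for all orientable $L$, but we do not prove it for exotic four-spheres or for simply connected manifolds that fail (b), such as $\mathbb H\P^2$. Second, the manifolds $X$ of Theorem~\ref{converse} are only shown to have $c_1(TX)=0$ on $\pi_2(X)$. Third, as in \cite{W,T}, the almost complex structure in Theorem~\ref{spheres} depends on $E$, and we do not know whether one $J$ can serve for all $E$.

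Section~\ref{sec:constructions} constructs the metric used for Theorem~\ref{spheres} and the pair $(X,L)$ of Theorem~\ref{converse}. Section~\ref{sec:discs} determines the discs of least area for this pair and defines a count of them. Section~\ref{sec:proofs} proves the two theorems and the corollary.

\section{A metric and a symplectic manifold corresponding to $L$}\label{sec:constructions}

This section establishes two independent propositions. A metric is \textsf{bumpy} if all its closed geodesics, including the iterated ones, are nondegenerate.

\begin{proposition}\label{prop:metric}
Every twisted sphere of dimension $n\ge3$ has a bumpy metric in which every closed geodesic has Morse index at least $n-1$.
\end{proposition}

\begin{remark}
Only homotopy spheres have such metrics. Indeed, Morse theory on the free loop space then gives $\pi_i(L)=0$ for $i\le n-1$.
\end{remark}

For the second proposition we need a local model. For $t\ge0$, define
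$$\psi_t\colon S^1\times\C\to\C^3,\qquad \psi_t(e^{i\theta},w)=\big(\sqrt{|w|^2+t}\;e^{i\theta},\,w,\,\bar we^{-i\theta}\big),$$
and let $\La_t$ be its image. With $\la_{\st}=\frac12\sum(x_jdy_j-y_jdx_j)$, we have
\begin{equation}\label{flux}
\psi_t^*\la_{\st}=\tfrac t2\,d\theta .
\end{equation}
This identity also holds if $t$ is a function of $|w|$. The set $\La_0$ is the Harvey-Lawson cone over a two-torus \cite{HL}. For $t>0$, $\La_t$ is a smooth Lagrangian and bounds the disc
$$D_t=\{(z_1,0,0)\colon |z_1|^2\le t\}$$
of area $\pi t$, studied in \cite{AV}. See \cite{Ha} for a recent use of this smoothing in Floer theory.

Let $L$ be as in Theorem~\ref{converse}. In case (a), put $k=1$, let $P$ be a point, and choose a noncontractible embedded circle $P\times S^1\subset L$. In both cases $P\times S^1$ has a neighborhood $P\times S^1\times\R^{n-k}$. Let $B\subset\R^{n-k}$ be a round sphere of dimension $n-k-2$, or one point if $n-k=2$. It has a neighborhood $B\times\C$. With $F=P\times B$, which is connected, oriented and of dimension $n-3$, we obtain an open embedding
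\begin{equation}\label{tube}
F\times S^1\times\C\subset L.
\end{equation}

\begin{proposition}\label{prop:space}
There are a closed connected manifold $X$, a smooth family of symplectic forms $\om_\ep$ on it for $0\le\ep\le\ep_0$, and $\om_\ep$-Lagrangian embeddings $L\cong L_\ep\subset X$ for $\ep>0$, with the following properties.
\begin{enumerate}
\item $(X,\om_\ep)$ is spherically Calabi-Yau.
\item $\om_\ep(\pi_2(X,L_\ep))\subset\pi\ep\Z$.
\item A fixed neighborhood $\mc N$ of $F\times0$ in $T^*F\times\C^3$ is an open subset of $X$. On $\mc N$ the form $\om_\ep$ is standard, and $L_\ep$ agrees with $F\times\La_\ep$, parametrized by \eqref{tube} and $\psi_\ep$. Away from $F\times0$, the submanifolds $L_\ep$ converge smoothly as $\ep\to0$.
\item There is a class $\alpha\in H^{n-k}(X,L_\ep;\Z)$ whose restriction to $F\times(D_\ep,\partial D_\ep)$ is the pullback of the orientation class of $B\times(D_\ep,\partial D_\ep)$.
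\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:metric} in Section~\ref{sec:metric}. Section~\ref{sec:closing} gives a general way to embed a Weinstein domain in a closed spherically Calabi-Yau manifold. Section~\ref{sec:smoothing} applies it to prove Proposition~\ref{prop:space}.

\subsection{Geodesics on twisted spheres}\label{sec:metric}

We use a metric of the form $dr^2+g_r$, as in Weinstein's construction on twisted spheres \cite[Appendix C]{Be}. We place the twisting inside a convex ball, where it cannot trap a geodesic.

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Let $\phi$ be the gluing diffeomorphism of $S^{n-1}$ and let $h$ be the round metric on $S^{n-1}$. Choose a smooth family of metrics $h_s$ with $h_s=\phi^*h$ for $s\le0$ and $h_s=h$ for $s\ge1$. Choose $C>0$ with $\partial_sh_s\ge-Ch_s$, and put
$$g=dr^2+g_r,\qquad g_r=\sin^2\!r\;h_{s(r)},\qquad s(r)=1+C^{-1}\log(4r/\pi)$$
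on $(0,\pi)\times S^{n-1}$. In the polar coordinates $(r,\phi(x))$ near $r=0$ and $(\pi-r,x)$ near $r=\pi$, this metric is round. So it extends to a smooth metric on $L$.

Let $K=\{r\le\pi/4\}$. For $0<r\le\pi/4$ we have $2r\cot r>1$, and therefore
$$\partial_rg_r=\frac{\sin^2r}{r}\big(2r\cot r\;h_s+C^{-1}\partial_sh_s\big)>0.$$
Hence $\operatorname{Hess}(r^2)=2dr^2+r\,\partial_rg_r$ is positive definite on $K$, including at the pole. It follows that geodesic arcs contained in $K$ have length bounded by some $\ell_0$.

The region $K'=\{r\ge\pi/4\}$ is a unit round sphere with an open ball of radius $\pi/4$ removed. A great circle meets that ball in an arc of length at most $\pi/2$. So a geodesic that leaves $K$ then stays in $K'$ for time at least $3\pi/2$. Consequently every geodesic arc of length $\ell=\ell_0+3\pi$ has a subarc of length $3\pi/2$ in $K'$. A closed geodesic of length at most $3\pi/2$ would be covered by such a subarc. It would then be a great circle, which is impossible.

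By compactness, every metric $g'$ sufficiently $C^2$-close to $g$ has two properties. All its closed geodesics are longer than $3\pi/2$. Every geodesic arc of length $\ell$ has a subarc of length $3\pi/2$ along which all sectional curvatures exceed $1/2$. Bumpy metrics are dense \cite{An}, so we may take $g'$ bumpy.

Let $\gamma$ be a closed $g'$-geodesic. By the two properties, it contains an arc $[0,3\pi/2]$ of the kind just described. For a parallel normal field $e$ along this arc, extend $\sin(2t/3)\,e(t)$ by zero. Since $4/9<1/2$, the index form is negative definite on the $(n-1)$-dimensional space of these fields.
\end{proof}

\subsection{Closing up a Weinstein domain}\label{sec:closing}

\begin{lemma}\label{lem:closing}
Let $(W,\la)$ be a connected Weinstein domain of dimension $2n$ with $c_1(TW)=0$. Let $f_i\colon W\to S^{d_i}$ be finitely many continuous maps, with $d_i\ge2$. There is a closed connected symplectic $2n$-manifold $(X,\om)$ containing $W$, with $\om|_W=d\la$, such that:
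\begin{enumerate}
\item $X$ is spherically Calabi-Yau;
\item $\int_u\om=\int_{\partial u}\la$ for every disc $u$ in $X$ with boundary in $W$;
\item every class in $f_i^*H^{d_i}(S^{d_i};\Z)$ extends to $X$.
\end{enumerate}
\end{lemma}

Algebraic approximation of Stein domains is due to Stout \cite{St} and Demailly-Lempert-Shiffman \cite{DLS}, and Step 3 below is a version of their argument. Lisca and Mati\'c \cite{LM} used it to embed Stein domains in closed K\"ahler manifolds. Gompf \cite{Go} used branched covers to make $\om$ and $c_1$ vanish on spheres.

\begin{proof}
\emph{Step 1: a Stein manifold.}
A Weinstein structure is homotopic to a Stein structure \cite[Theorem 1.1]{CE}. The completion of a Stein manifold does not depend on the exhausting function, up to exact symplectomorphism; see \cite{EG} and \cite[Chapter 11]{CE}. After a proper holomorphic embedding, we can therefore identify the completion of $W$ with a closed complex submanifold $S\subset\C^N$, so that $\la-\la_{\st}|_W$ is exact. Since $c_1(TS)=0$ and $S$ is Stein, $S$ has a nowhere vanishing holomorphic $n$-form. Fix a compact connected domain $W^+\subset S$ containing $W$ in its interior.

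\emph{Step 2: holomorphic representatives of the $f_i$.}
For $d\ge2$, consider
$$M_d=\{xy=p(z)\}\subset\C^{d+1},\qquad p(z)=1-z_0^3-z_1^2-\dots-z_{d-2}^2.$$
This is the $A_2$ Milnor fiber, so it contains two $d$-spheres meeting transversely at one point. In a smooth projective compactification $Z_d$, the Poincar\'e dual of the second sphere restricts to a generator of $H^d(S^d;\Z)$ on the first.

The vector fields
$$x\partial_x-y\partial_y,\qquad x\partial_{z_j}+\frac{\partial p}{\partial z_j}\partial_y,\qquad y\partial_{z_j}+\frac{\partial p}{\partial z_j}\partial_x$$
are complete on $M_d$, and their flows are algebraic automorphisms. They span the tangent space outside $\{x=y=0\}$, and their flows move every point out of this set. So finitely many of their conjugates span everywhere; compare \cite{KK}. By Gromov's Oka principle \cite{Gr}, every continuous map from a Stein manifold to such a manifold is homotopic to a holomorphic one.

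Put $M=\prod M_{d_i}$ and $Z=\prod Z_{d_i}$. We obtain a holomorphic map $f\colon S\to M$ such that all the classes in (3) are pulled back from $Z$ by $f$.

\emph{Step 3: algebraic approximation.}
The normal bundle of the graph of $f$ in $\C^N\times M$ is a summand of a trivial holomorphic bundle. Hence it is $\kappa^*Q$ for a holomorphic map $\kappa\colon S\to G$. Here $G$ is the smooth affine variety of idempotent matrices of suitable size and rank, and $Q$ is the bundle of their images. Regard $S$ as a closed submanifold of the affine variety $\mc Y=\C^N\times M\times G$ by means of $(f,\kappa)$. Extensions of holomorphic bundles on $S$ split, so the normal bundle of $S$ is the restriction of the algebraic bundle $\mc E=Q\oplus TG$.

By Cartan's Theorem B, $\mc E$ has a holomorphic section on $\mc Y$ that vanishes on $S$ and is transverse to zero along $S$. By the same theorem, the volume form of $S$ extends to a holomorphic $n$-form on $\mc Y$. On an affine variety, holomorphic sections of algebraic bundles are limits of algebraic sections, uniformly on compact sets. Approximate the $n$-form by an algebraic form $\Theta$, and the section by a generic algebraic section. The zero set of the latter is a smooth affine $n$-fold $V$. There is an embedding $e\colon W^+\to V$ that is $C^\infty$-close to the inclusion $W^+\subset\mc Y$, and $\Theta|_V$ does not vanish on its image.

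Remove the zeros of $\Theta|_V$ from $V$ and keep the component containing $e(W^+)$. Then $V$ is still affine, and $\Theta$ trivializes its canonical bundle.

\emph{Step 4: compactification.}
Take the closure of $V$ in a projective space and apply Hironaka's resolution, with centers at infinity. This gives a smooth projective variety $Y\supset V$, a morphism $Y\to Z$ extending $V\to M$, and an ample effective divisor $H$ with support $Y\setminus V$. For large $l$, the divisors $lH+\operatorname{div}\Theta$ and $lH$ are very ample and effective, and both have support $Y\setminus V$. They define an embedding
$$Y\subset\Pi=\P^{N_1}\times\P^{N_2},\qquad V\subset\C^{N_1}\times\C^{N_2},\qquad K_Y=\mc O(1,-1)|_Y.$$
For large $l$, we can include the coordinate functions of $\C^N$ among the affine coordinates of the second factor. Multiply all the other affine coordinates by a small constant. The pullback by $e$ of the standard Liouville form of $\C^{N_1+N_2}$ is then as $C^1$-close to $\la_{\st}|_{W^+}$ as we wish.

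\emph{Step 5: pullback to an abelian variety.}
Choose finite surjective maps $A_i\to\P^{N_i}$ from abelian varieties, and let $\rho\colon A=A_1\times A_2\to\Pi$ be their product. We may assume that $\rho(0)=0$ and that $\rho$ is unramified at $0$. Let $\om_A$ be the translation-invariant K\"ahler form for which $d_0\rho$ is unitary, and let $\la_A$ be its radial primitive on a small ball about $0$.

Take $\delta>0$ small, and take a generic $g\in PGL_{N_1+1}\times PGL_{N_2+1}$ very close to the dilation by $\delta$. By Kleiman's transversality theorem, $\rho$ is transverse to $gY$. The local inverse of $\rho$ gives an embedding $e'=\rho^{-1}ge$ of $W^+$ in the small ball. Let $X$ be the component of the smooth $n$-fold $\rho^{-1}(gY)\subset A$ that contains $e'(W^+)$, and let $\om=\delta^{-2}\om_A|_X$.

The form $\delta^{-2}e'^*\la_A$ is $C^1$-close to $\la_{\st}|_{W^+}$. Apply Moser's argument to the segment joining these two forms. It isotopes $e'|_W$, inside $e'(W^+)$, to an embedding under which $\delta^{-2}\la_A$ pulls back to $\la$ plus an exact form. We identify $W$ with its image.

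The normal bundle of $X$ in $A$ is the pullback of that of $gY$ in $\Pi$. Its first Chern class is pulled back from $\Pi$, because $K_Y$ is. So $c_1(TX)$ is the restriction of a class on $A$, and (1) follows from $\pi_2(A)=0$. For (2), lift the disc to the universal cover of $A$. Its boundary lies in one lift of the small ball, and Stokes' theorem applies. Finally, the composition $X\to gY\cong Y\to Z$ is homotopic to $f$ on $W$, which gives (3).
\end{proof}

\subsection{Smoothing a conical Lagrangian}\label{sec:smoothing}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Let $W_0=\{|p|^2+|z|^2\le3\}\subset T^*F\times\C^3$, with the Liouville form $\la=p\,dq+\la_{\st}$. The map $j_0=\mathrm{id}\times\psi_0$ identifies $F\times S^1\times\{|w|=1\}$ with a Legendrian submanifold of $\partial W_0$. By \eqref{tube}, this manifold is also the boundary of
$$L^\circ=L\setminus\big(F\times S^1\times\{|w|<1\}\big).$$
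Attach $T^*L^\circ$ to $W_0$ along it. This amounts to attaching one Weinstein handle for each handle of $L^\circ$ relative to its boundary; see \cite{El}. The result is a Weinstein domain $(W,\la)$. It is Morse-Bott along $F$, and a small exact perturbation of $\la$ makes it Morse when we apply Lemma~\ref{lem:closing}.

The map $j_0$ extends to a map $L\to W$ whose image $L_0$ is the skeleton. It collapses each circle $\{q\}\times S^1\times\{0\}$ to a point. Elsewhere it is an embedding with $j_0^*\la=0$.

We have $c_1(TW)=0$. To see this, note that the orientation of $L$ trivializes $\La^n_\C TW$ along the smooth part of $L_0$. Near $F\times0$, we trivialize it using the orientation of $F$ and the form $dz_1\wedge dz_2\wedge dz_3$. This form restricts to a real volume form on $\La_0\setminus0$, so the two trivializations agree up to a real factor of constant sign. Since $W\simeq L_0$, the claim follows.

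Choose a cutoff function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ near $[0,\frac14]$ and to $0$ near $[\frac12,\infty)$. For small $\ep>0$, define an embedding $j_\ep\colon L\to W$ by
$$j_\ep(q,e^{i\theta},w)=\big(q,\psi_{\ep\chi(|w|)}(e^{i\theta},w)\big)\qquad\text{for }|w|\le\tfrac12,$$
and by $j_\ep=j_0$ elsewhere. Let $L_\ep$ be its image. By \eqref{flux},
\begin{equation}\label{eta}
j_\ep^*\la=\ep\eta,\qquad \eta=\tfrac12\chi(|w|)\,d\theta\in\Omega^1(L).
\end{equation}
Define a closed two-form $\si_0$ near $L_0$ as follows. Near the part of $L_0$ where $\frac14\le|w|\le\frac12$, put
$$\si_0=-\tfrac12\,d\big(\chi(|z_2|)\,d\arg z_1\big),$$
and put $\si_0=0$ elsewhere. Shrinking $W$ by the Liouville flow, we may assume that $\si_0$ is defined on all of $W$. For all small $\ep$ we have $j_\ep^*\si_0=-d\eta$.

Letting $\ep\to0$ shows that the inclusion $L_\ep\cup(F\times D_\ep)\subset W$ is a homotopy equivalence. Thus
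$$H^*(W,L_\ep)\cong H^*(F\times D_\ep,F\times\partial D_\ep).$$
Let $\tau\in H^2(W,L_\ep;\Z)$ and $\alpha\in H^{n-k}(W,L_\ep;\Z)$ be the pullbacks of the orientation classes of $(D_\ep,\partial D_\ep)$ and $B\times(D_\ep,\partial D_\ep)$. Their images in $H^*(W;\Z)$ are pulled back from $S^2$ and $S^{n-k}$ by collapse maps. Apply Lemma~\ref{lem:closing} to these two maps to obtain $(X,\om)$.

The obstruction in $H^{*+1}(X,W)$ to extending a class from $(W,L_\ep)$ to $(X,L_\ep)$ depends only on the image of that class in $H^*(W)$. So $\tau$ and $\alpha$ extend to integral classes on $(X,L_\ep)$, which we denote by the same letters. This gives (4).

A closed form $\si$ with $j_\ep^*\si=-d\eta$ defines the relative cohomology class
\begin{equation}\label{relclass}
u\longmapsto\int_u\si+\int_{\partial u}\eta.
\end{equation}
For $\si_0$, its value on $\{q\}\times D_\ep$ is $\pi$, so it equals $\pi\tau$ on $(W,L_\ep)$. Fix one small value $\ep=\ep_1$ and a relative de Rham representative of $\pi\tau$ on $(X,L_{\ep_1})$. On $W$ it differs from the representative just found by a coboundary, which we extend to $X$. This produces a closed form $\si$ on $X$ with $\si|_W=\si_0$, for which \eqref{relclass} takes values in $\pi\Z$. The same integrality holds for every smaller $\ep$, because $\si_0$ vanishes on the cylinder swept out by any loop under the isotopy $j_\ep$.

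Put $\om_\ep=\om+\ep\si$. For small $\ep$ this form is symplectic, and $L_\ep$ is Lagrangian by \eqref{eta}. Property (1) follows from Lemma~\ref{lem:closing}(1). Property (3) holds because $\si$ vanishes near $F\times0$. For a disc $u$ with boundary on $L_\ep$, Lemma~\ref{lem:closing}(2) and \eqref{eta} give
$$\int_u\om_\ep=\ep\int_{\partial u}\eta+\ep\int_u\si\in\pi\ep\Z,$$
which is (2).
\end{proof}

\section{$J$-holomorphic discs of least area}\label{sec:discs}

In this section $(X,\om_\ep,L_\ep)$ is the triple of Proposition~\ref{prop:space} and $a=\pi\ep$. For a compatible $J$, let $\mc M(J)$ be the space of $J$-holomorphic maps $(D^2,S^1)\to(X,L_\ep)$ of area $a$ and Maslov index zero. We do not divide by reparametrization, so the expected dimension is $n$.

\subsection{The model almost complex structure}

Shrink $\mc N$ slightly. Choose a smooth family of $\om_\ep$-compatible almost complex structures $J_\ep$, for $0\le\ep\le\ep_0$, that equal a fixed product $J_F\oplus i$ on $\mc N\subset T^*F\times\C^3$.

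\begin{lemma}\label{lem:model}
For small $\ep>0$, no $J_\ep$-holomorphic sphere of area $a$ meets $L_\ep$. The $J_\ep$-holomorphic discs of area $a$ are the parametrizations of the discs $\{q\}\times D_\ep$ with $q\in F$. They are regular and have Maslov index zero.
\end{lemma}

\begin{proof}
Outside any neighborhood of $F\times0$, the data $(\om_\ep,J_\ep,L_\ep)$ converge smoothly. By the monotonicity lemma \cite{Si}, there is a constant $\hbar>0$, independent of $\ep$, such that every nonconstant sphere or disc on $L_\ep$ through a point of $X\setminus\mc N$ has area at least $\hbar$. If $a<\hbar$, all such curves of area $a$ lie in $\mc N$. There are no nonconstant spheres in $\mc N$, by exactness.

A disc in $\mc N$ has constant projection to $T^*F$, again by exactness. Let $(z_1,z_2,z_3)$ be its projection to $\C^3$. By \eqref{flux}, its area is $\pi\ep$ times the number of zeros of $z_1$, so $z_1$ has exactly one zero. The function $z_1z_2z_3$ is real on the boundary, hence constant, hence zero. On the boundary it equals $|w|^2\sqrt{|w|^2+\ep}$. Therefore $z_2=z_3=0$, and $z_1$ is an isomorphism onto $D_\ep$.

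The linearized problem splits into three summands. The $T^*F$ summand has a constant boundary condition and is surjective. The $z_1$ summand has rank one and Maslov index $2$, so it is surjective. The last summand consists of pairs $(\zeta_2,\zeta_3)$ with $\zeta_3=\bar\zeta_2e^{-i\theta}$ on $S^1$. It has rank two and Maslov index $-2$, hence Fredholm index zero. For a holomorphic pair, the left side of the boundary condition has only nonnegative Fourier modes and the right side has only negative ones. So the kernel vanishes, and the cokernel vanishes too.
\end{proof}

We now fix such an $\ep$ and write $L$ for $L_\ep$.

\subsection{An open invariant}

Represent the Lefschetz dual of $\alpha$ by a compact smooth singular cycle $\Gamma$ in $X\setminus L$, of codimension $n-k$.

In case (a), let $N(J)\in\Z/2$ count the maps $u\in\mc M(J)$ with noncontractible boundary and $u(0)\in\Gamma$, up to rotation.

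In case (b), choose $b\ge2$ and $c\in H^k(L;\Z/b)$ with
$$\langle c,[P\times S^1]\rangle\ne0.$$
This is possible because $H_k(L;\Z)$ is finitely generated. If $L$ is not spin, we take $b=2$. If $L$ is spin, we fix a spin structure, which orients the moduli spaces coherently \cite[Chapter 8]{FOOO}. Let $\Gamma'$ be a smooth singular $\Z/b$-cycle in $L$ dual to $c$. Let $N(J)\in\Z/b$ count the maps $u\in\mc M(J)$ with
$$u(0)\in\Gamma,\qquad u(1)\in\Gamma'.$$

In both cases, each map is weighted by the coefficients of the simplices that it meets, and by its sign if $b>2$. The constrained problem has expected dimension zero. We choose the cycles transverse to the evaluation maps of $\mc M(J_\ep)$.

\begin{proposition}\label{prop:invariant}
For generic $J\in\mc J$, the number $N(J)$ is defined and equals $N(J_\ep)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:space}(2), $a$ is the least positive area of a disc or a sphere. A sphere of area $a$ is therefore not a multiple cover. Lazzarini's theorem \cite{La} decomposes any nonconstant holomorphic disc into simple discs with positive multiplicities. By minimality of $a$, a disc of area $a$ is itself somewhere injective. Thus the transversality results for simple curves with constraints \cite[Chapters 3 and 6]{MS} apply to a generic $J$ and to a generic path $J_t$ from $J_\ep$ to $J$.

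We check compactness of the constrained space over this path. Regard $0$, and in case (b) also $1$, as marked points. A Gromov limit has exactly one nonconstant component, since its area is $a$. The interior marked point maps to $\Gamma$, so it does not map to $L$.

Suppose the nonconstant component is a disc. Constant disc components map to $L$, and so cannot carry the interior marked point. Stability then rules out all constant components, and the limit is a smooth disc.

Suppose the nonconstant component is a sphere. Then the boundaries of the converging discs are eventually contractible, so we are in case (b). The sphere has Chern number zero. It has one point on $\Gamma'$ and another on $\Gamma$. Simple spheres with two marked points form a space of dimension $2n-2$, while $\Gamma'$ and $\Gamma$ have codimensions $n+k$ and $n-k$ in $X$. Including the parameter $t$, the dimension is
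$$(2n-2)+1-(n+k)-(n-k)=-1.$$
So no such sphere occurs for a generic path. None occurs at the endpoint $J_\ep$, by Lemma~\ref{lem:model}.

The constrained space over the path is therefore a compact one-dimensional chain. Its boundary points on faces of simplices cancel, because $\Gamma$ and $\Gamma'$ are cycles. The remaining boundary is counted by $N(J)-N(J_\ep)$.
\end{proof}

\section{Degeneration and deformation of moduli spaces}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{spheres}}

Call a map as in part (2) an \textsf{$(E,m)$-curve} if it is nonconstant. The $(E,0)$-curves are the discs on $L$ and the spheres through $L$ of area at most $E$. Every nonconstant stable disc of area at most $E$ has such a component. So part (1) is the case $m=0$ of the conclusion of part (2), under the weaker assumption on $c_1$. We prove the two parts together.

A Gromov limit of $(E,m)$-curves \cite{Liu} is connected, has positive area, and meets $L$. Hence it has a nonconstant component meeting $L$, and this component is an $(E,m)$-curve. So the set $U_{E,m}$ of all $J$ with no $(E,m)$-curves is open. It remains to show that it is nonempty.

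Give $L$ the metric of Proposition~\ref{prop:metric}, rescaled so that the unit codisc bundle $D^*L$ lies in a Weinstein neighborhood. The closed Reeb orbits on $S^*L$ are the lifts of the closed geodesics, and they are nondegenerate. Choose an $\om$-compatible $J_\infty$ on $X\setminus L$ that is cylindrical on
$$D^*L\setminus L\cong(-\infty,0]\times S^*L.$$
By Stokes' theorem, every nonconstant finite energy curve in $X\setminus L$ meets $X\setminus D^*L$. We use two standard facts \cite{Dr,We}. Every such curve is a branched cover of a somewhere injective one. For a generic choice of $J_\infty$ on $X\setminus D^*L$, the somewhere injective ones are regular, and so have nonnegative index.

\begin{lemma}\label{lem:nocurves}
For such a $J_\infty$, there is no finite energy curve in $X\setminus L$ of genus at most $m/2$ with at least one puncture.
\end{lemma}

\begin{proof}
We may assume that the curve $v$ is somewhere injective. Let $g$ be its genus, and let $\gamma_1,\dots,\gamma_s$ be the closed geodesics at its punctures, where $s\ge1$. Since $L$ is simply connected, we can cap each $\gamma_i$ by a disc in $L$. This gives a closed surface of genus $g$ in $X$, with homology class $A_v$. If $m=0$, the class $A_v$ is spherical. So $c_1(A_v)=0$ in both parts of the theorem.

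Trivialize $TL$ over the caps. In the induced trivializations, the Conley-Zehnder index of $\gamma_i$ is its Morse index, by Viterbo's formula \cite[Lemma 2.1]{CM}. All punctures are negative, so
\begin{align*}
\ind(v)&=(n-3)(2-2g-s)+2c_1(A_v)-\sum_{i=1}^s\ind(\gamma_i)\\
&\le(n-3)-(n-1)=-2.
\end{align*}
This contradicts regularity.
\end{proof}

Let $J_T\in\mc J$ be obtained by stretching the neck along $S^*L$ to length $T$, so that $J_T=J_\infty$ outside the codisc bundle of radius $e^{-T}$. Suppose that there are $J_{T_i}$-holomorphic $(E,m)$-curves $u_i$ with $T_i\to\infty$. Each $u_i$ meets $L$. Each also leaves $D^*L$, since otherwise it would have zero area by Stokes' theorem.

The curves have bounded area and finitely many topological types, and their boundaries lie on $L$, away from the neck. By the compactness theorem of symplectic field theory \cite[Theorem 10.3 and Section 11.3]{BEHWZ}, a subsequence converges to a connected holomorphic building. This building has a component in the bottom level $T^*L$ and a component in the top level $X\setminus L$. Since it is connected, some component of the top level has a puncture. Its genus is at most $m/2$, contrary to Lemma~\ref{lem:nocurves}. Hence $J_T\in U_{E,m}$ for all large $T$. \qed

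\subsection{Proof of Theorem~\ref{converse}}

Take the pair $(X,L)$ of Section~\ref{sec:discs}. By Lemma~\ref{lem:model}, the points $u(1)$ and $u(0)$ give an identification
$$\mc M(J_\ep)\cong P\times B\times S^1\times\operatorname{int}D_\ep.$$
This space is connected. By Proposition~\ref{prop:space}(4), the locus $\{u(0)\in\Gamma\}$ is homologous in it to $\pm[P\times S^1]$.

In case (a), these discs have noncontractible boundary, and dividing by rotations gives $N(J_\ep)=1$. In case (b),
$$N(J_\ep)=\pm\langle c,[P\times S^1]\rangle\ne0.$$
By Proposition~\ref{prop:invariant}, $\mc M(J)$ is nonempty for a dense set of $J$. Gromov compactness then gives a stable disc of area $a$ for every $J$. \qed

\subsection{Proof of Corollary~\ref{classification}}\label{sec:cor}

If $L$ is a homotopy sphere, Theorem~\ref{spheres} applies. Suppose that it is not. In either case of the corollary $L$ is spin. By Theorem~\ref{converse}(a), we may assume that $L$ is simply connected, so that $n\ge5$.

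It suffices to find an embedded sphere $S^k\subset L$, with $2\le k\le n-2$, that has trivial normal bundle and is nonzero in $H_k(L;\Z)$. Indeed, a neighborhood of this sphere contains $S^k\times\R$. Inside $S^k\times\R$, form the connected sum of $S^k\times0$ with a small standard $S^{k-1}\times S^1$. The result is an embedded $S^{k-1}\times S^1$ with trivial normal bundle in $L$ and with the same homology class. Then Theorem~\ref{converse}(b) applies.

Let $k$ be the least positive degree with $H_k(L;\Z)\ne0$. Poincar\'e duality gives $2\le k\le n/2$. Every class $x\in H_k(L;\Z)=\pi_k(L)$ is represented by an embedded sphere, by general position or the Whitney trick. Denote its normal bundle by $\nu(x)$.

If $n\le7$, then $k=2$ or $k=3$. For $k=2$, the bundle $\nu(x)$ is spin and has rank at least three, so it is trivial. For $k=3$, every vector bundle over $S^3$ is trivial.

Now let $L$ be stably parallelizable, so that $\nu(x)$ is stably trivial. If $2k<n$, then $\nu(x)$ has rank greater than $k$ and is trivial. If $2k=n$, then $H_k(L;\Z)$ is free and $\nu(x)$ is a multiple of $TS^k$ in $\pi_{k-1}SO(k)$. There are two cases.

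For even $k$, this multiple is determined by the Euler number $x\cdot x$. The signature of $L$ is zero, so its unimodular intersection form is indefinite. It therefore has a nonzero isotropic vector $x$, and $\nu(x)$ is trivial.

For odd $k$, the class of $TS^k$ has order at most two. Wall's formula \cite{Wa},
$$\nu(x+y)=\nu(x)+\nu(y)+(x\cdot y)\,TS^k,$$
shows that $\nu(2x)$ is trivial. We take the class $2x$ for any $x\ne0$. \qed

\begin{thebibliography}{BEHWZ}

\bibitem[AV]{AV} M.~Aganagic and C.~Vafa, \emph{Mirror symmetry, D-branes and counting holomorphic discs}, arXiv:hep-th/0012041.

\bibitem[An]{An} D.~V.~Anosov, \emph{On generic properties of closed geodesics}, Math. USSR Izv. 21 (1983).

\bibitem[Be]{Be} A.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

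\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloq. Publ. 59, 2012.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018); arXiv:1411.1870.

\bibitem[DLS]{DLS} J.-P.~Demailly, L.~Lempert and B.~Shiffman, \emph{Algebraic approximations of holomorphic maps from Stein domains to projective manifolds}, Duke Math. J. 76 (1994).

\bibitem[Dr]{Dr} D.~Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004).

\bibitem[ES]{ES} T.~Ekholm and V.~Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem[El]{El} Y.~Eliashberg, \emph{Weinstein manifolds revisited}, arXiv:1707.03442.

\bibitem[EG]{EG} Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2, 1991.

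\bibitem[T]{T} M.~Farajzadeh Tehrani, \emph{Open Gromov-Witten theory on symplectic manifolds and symplectic cutting}, arXiv:1003.4325.

\bibitem[F]{F} K.~Fukaya, \emph{Counting pseudo-holomorphic discs in Calabi-Yau 3-folds}, Tohoku Math. J. 63 (2011).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[Go]{Go} R.~Gompf, \emph{On symplectically aspherical manifolds with nontrivial $\pi_2$}, arXiv:math/9808063.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Ha]{Ha} S.~Haney, \emph{Cusped hyperbolic Lagrangians as mirrors to lines in three-space}, arXiv:2402.03296.

\bibitem[HL]{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).

\bibitem[KK]{KK} S.~Kaliman and F.~Kutzschebauch, \emph{Density property for hypersurfaces $UV=P(\bar X)$}, Math. Z. 258 (2008).

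\bibitem[La]{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[LM]{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and Seiberg-Witten invariants}, Invent. Math. 129 (1997).

\bibitem[Liu]{Liu} C.-C.~M.~Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov-Witten invariants for an $S^1$-equivariant pair}, J. Iran. Math. Soc. 1 (2020).

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloq. Publ. 52, 2012.

\bibitem[R]{R} M.~Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.

\bibitem[Si]{Si} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, 1994.

\bibitem[St]{St} E.~L.~Stout, \emph{Algebraic domains in Stein manifolds}, Contemp. Math. 32, 1984.

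\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962).

\bibitem[W]{W} J.-Y.~Welschinger, \emph{Open strings, Lagrangian conductors and Floer functor}, arXiv:0812.0276.

\bibitem[We]{We} C.~Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.

\end{thebibliography}

\end{document}
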